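# Edge-orders of every connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlipf and Schmidt introduced $(k,l)$-edge-orders and constructed them for $(k,l)=(2,1)$. Hoyer and Thomas later settled the case $(2,2)$. We prove that for all $k,l\ge1$, a graph has a $(k,l)$-edge-order if and only if it is $(k+l)$-edge-connected. The theorem also holds for hypergraphs, and $k$ initial and $l$ final edges at the root may be prescribed. For graphs, the order can be computed in time $O(m+(k+l)^4n^2)$.

## 1. Introduction

Schlipf and Schmidt [SS] proposed ordering the edges of a $(k+l)$-edge-connected graph so that the prefixes are $k$-edge-connected and the suffixes are $l$-edge-connected. Up to exchanging $k$ and $l$, three cases were known.

* **$(1,1)$:** the $st$-edge-numberings of Annexstein, Berman and Swaminathan [ABS].
* **$(2,1)$:** the non-separating ear decompositions of [SS]. Their main theorem computes one in linear time.
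* **$(2,2)$:** the chain decompositions of Hoyer and Thomas [HT], computable in polynomial time.

The last two proofs are case analyses along Mader's construction [M] of 3- and 4-edge-connected graphs. To my knowledge, neither $(3,1)$ nor any case with $k+l\ge5$ was known. We settle all cases by one argument.

### Definitions

Let $G=(V,E)$ be a finite hypergraph with a root $r$. Parallel edges are allowed, and every edge has at least two vertices. Graphs are the special case in which every edge has exactly two.

An edge *crosses* $X\subseteq V$ if it meets both $X$ and $V\setminus X$. For $F\subseteq E$, write $\overline F=E\setminus F$. Let $d_F(X)$ be the number of edges of $F$ crossing $X$, and let $\deg_F(v)=d_F(\{v\})$. A *$v$-cut* is a set $X$ with $v\in X$ and $r\notin X$. Put
$$\lambda_F(v)=\min\{d_F(X): X\text{ is a $v$-cut}\},\qquad \lambda_F(r)=\infty .$$
By Menger's theorem, $\lambda_F(v)$ is the maximum number of edge-disjoint $v$–$r$ paths in $F$. The hypergraph is *$K$-edge-connected* if $\lambda_E(v)\ge K$ for all $v$.

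Call $F$ **$k$-sound at $v$** if
$$\lambda_F(v)\ge\min\{k,\deg_F(v)\},$$
and **$k$-sound** if this holds at every vertex. Thus a $k$-sound set is $k$-edge-connected as far as its degrees permit.

**Definition.** A **$(k,l)$-edge-order** rooted at $r$ is a chain of *prefixes* $E_0\subseteq E_1\subseteq\dots\subseteq E_s\subseteq E$ such that:

* **(O1)** every $E_i$ is $k$-sound and every $\overline{E_i}$ is $l$-sound;
* **(O2)** for every $v\ne r$ there is an $i$ with $\deg_{E_i}(v)\ge k$ and $\deg_{\overline{E_i}}(v)\ge l$.

The paper [SS] gives formal definitions only for $(1,1)$ and $(2,1)$, so this choice needs justification.

* The decompositions of [SS] satisfy (O1) and (O2), since their prefixes are 2-edge-connected, their suffixes are connected, and they are non-separating. Conversely, Section 6 recovers their existence theorem exactly from our case $(2,1)$.
* The minimal chain decompositions of [HT] satisfy (O1) and (O2) for $(2,2)$, by the results of [HT, Section 3]. There, prefixes and suffixes are 2-edge-connected up to pendant edges, which is 2-soundness.
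* Soundness cannot be replaced by literal edge-connectivity. Double every edge of a 4-cycle. The result is 4-edge-connected, but any 3-edge-connected subgraph omits at most one edge. With literally 3-edge-connected prefixes, (O2) for $(3,1)$ could therefore hold for at most two vertices.

### Results

Throughout, $k,l\ge1$ and $K=k+l$.

**Theorem 1.** A hypergraph has a $(k,l)$-edge-order rooted at $r$ if and only if it is $(k+l)$-edge-connected. In that case, for any disjoint sets $S,T$ of edges containing $r$ with $|S|\le k$ and $|T|\le l$, the order can be chosen with first prefix $S$ and last prefix $\overline T$.

**Theorem 2.** For a $(k+l)$-edge-connected graph with $n$ vertices and $m$ edges, such an order can be computed deterministically in time $O(m+(k+l)^4n^2)$.

There is also a version with no global connectivity assumption.

**Theorem 3.** The edges of any rooted hypergraph can be linearly ordered so that, for every $v\neq r$ with $\lambda_E(v)\ge k+l$, some prefix contains $k$ edge-disjoint $v$–$r$ paths and the complementary suffix contains $l$.

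The dividing point must depend on $v$, as a cycle shows. A common dividing point would split a graph into $k$- and $l$-edge-connected spanning subgraphs. Whether connectivity $k+l+O(1)$ suffices for that is open; see [KOY].

Itai and Rodeh [IR] conjectured that every $K$-edge-connected graph has $K$ *edge-independent* spanning trees, meaning that for every vertex the $K$ tree paths to $r$ are edge-disjoint. This is known for $K\le4$ (see [HT]). We obtain the following for all $K$.

**Corollary 4.** Let $G$ be a graph, let $K\ge3$, and let $W=\{v\ne r:\lambda_E(v)\ge K\}$. There are two trees containing $W\cup\{r\}$ such that, for every $w\in W$, the two tree paths from $w$ to $r$ are two members of a family of $K$ edge-disjoint $w$–$r$ paths. For $K\in\{3,4\}$, all $K$ paths can be taken from $K$ fixed trees.

We do not prove the Itai–Rodeh conjecture for $K\ge5$. For $(1,1)$ and $(2,1)$, the linear-time algorithms of [SS] remain faster than Theorem 2.

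Like [SS] and [HT], we remove a vertex, order the smaller instance, and reinsert the vertex. The new ingredient is a normal form for orders (Lemmas 7 and 8), which makes reinsertion uniform in $k$ and $l$. Working with hypergraphs lets us use the splitting-off operation of [BCKK], which has no parity restrictions.

## 2. Sound sets

We use the standard inequalities
$$d_F(X)+d_F(Y)\ge d_F(X\cap Y)+d_F(X\cup Y),\tag{1}$$
$$d_F(X)+d_F(Y)\ge d_F(X\setminus Y)+d_F(Y\setminus X).\tag{2}$$
Both hold for the contribution of each single edge.

Put $C_k(F)=\{v:\lambda_F(v)\ge k\}$. This set contains $r$ and grows with $F$. For $v\ne r$, call an edge $e\in F$ containing $v$ *critical for $v$ in $F$* if $\lambda_{F-e}(v)<\lambda_F(v)$.

**Lemma 5.** Let $v\neq r$ and $F\subseteq E$.

(a) If $A\subseteq F$ and every edge of $F\setminus A$ at $v$ is critical for $v$ in $F$, then $\lambda_F(v)\ge\lambda_A(v)+\deg_{F\setminus A}(v)$.

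(b) If $\lambda_F(v)<k$ and $e\in F$ is an edge at $v$ that is not critical for $v$, then $C_k(F-e)=C_k(F)$.

*Proof.* By (1), the minimum $v$-cuts of $F$ are closed under intersection. Let $X$ be the smallest one. An edge at $v$ is critical exactly when it crosses some minimum $v$-cut. Since every such cut contains $X$, this happens exactly when the edge crosses $X$.

(a) We have $\lambda_F(v)=d_F(X)\ge d_A(X)+\deg_{F\setminus A}(v)$, and $d_A(X)\ge\lambda_A(v)$.

(b) Here $e\subseteq X$. Suppose $w\in C_k(F)\setminus C_k(F-e)$. Then $e$ crosses a $w$-cut $Y$ with $d_F(Y)=k$. Also $w\notin X$, because $d_F(X)<k$.

Suppose $v\in Y$. The set $X\cup Y$ is a $w$-cut, so $d_F(X\cup Y)\ge k$. By (1), $X\cap Y$ is a minimum $v$-cut, and hence $X\subseteq Y$.

Suppose $v\notin Y$. The set $Y\setminus X$ is a $w$-cut, so $d_F(Y\setminus X)\ge k$. By (2), $X\setminus Y$ is a minimum $v$-cut, and hence $X\cap Y=\emptyset$.

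In neither case can $e\subseteq X$ cross $Y$, a contradiction. ∎

**Lemma 6.** If $F$ is $k$-sound at $v$ and every edge of $N$ meets $C_k(F)$, then $F\cup N$ is $k$-sound at $v$.

*Proof.* Let $X$ be a $v$-cut. If $X$ meets $C_k(F)$, then $d_F(X)\ge k$. Otherwise every edge of $N$ at $v$ crosses $X$, so
$$d_{F\cup N}(X)\ge\min\{k,\deg_F(v)\}+\deg_{N\setminus F}(v)\ge\min\{k,\deg_{F\cup N}(v)\}.\qquad∎$$

Taking $F=\emptyset$ shows that any set of edges at $r$ is $k$-sound, for every $k$.

**Lemma 7.** Let $A\subseteq B$, where $A$ is $k$-sound, and let $w\in C_k(B)$. If $F$ is inclusion-minimal subject to $A\subseteq F\subseteq B$ and $w\in C_k(F)$, then $F$ is $k$-sound.

*Proof.* It suffices to consider a vertex $v$ with $\lambda_F(v)<k$. By minimality and Lemma 5(b), every edge of $F\setminus A$ at $v$ is critical for $v$ in $F$. Since $\lambda_A(v)<k$, soundness of $A$ gives $\lambda_A(v)\ge\deg_A(v)$. Now Lemma 5(a) gives $\lambda_F(v)\ge\deg_F(v)$. ∎

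## 3. The normal form and the insertion of a vertex

In this section $G$ is $K$-edge-connected, and $S,T$ are as in Theorem 1.

A set $F\subseteq E$ is **balanced** (at $v$) if $F$ is $k$-sound and $\overline F$ is $l$-sound (at $v$). It **serves** $v$ if $\lambda_F(v)\ge k$ and $\lambda_{\overline F}(v)\ge l$.

A **schedule** for $W\subseteq V-r$ is an enumeration $w_1,\dots,w_p$ of $W$ together with a chain
$$S\subseteq F_1\subseteq\dots\subseteq F_p\subseteq\overline T$$
in which $F_i$ serves $w_i$. We allow $p=0$. No soundness is required of a schedule.

**Lemma 8 (normal form).** Suppose that $W$ has a schedule and every edge meets $W\cup\{r\}$. Then there is a chain of balanced sets
$$S=L_0\subseteq M_0\subseteq L_1\subseteq M_1\subseteq\dots\subseteq L_p\subseteq M_p=\overline T$$
in which $L_i$ serves $w_i$ for $1\le i\le p$. Moreover, any two consecutive members $P\subseteq Q$ satisfy one of the following:

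* **(α)** every edge of $Q\setminus P$ meets $C_k(P)$;
* **(β)** every edge of $Q\setminus P$ meets $C_l(\overline Q)$.

*Proof.* Put $A_0=S$. For $i=1,\dots,p$, choose $A_i$ minimal subject to
$$A_{i-1}\subseteq A_i\subseteq F_i,\qquad w_i\in C_k(A_i).$$
Put $B_{p+1}=T$. For $i=p,\dots,1$, choose $B_i$ minimal subject to
$$B_{i+1}\subseteq B_i\subseteq\overline{F_i},\qquad w_i\in C_l(B_i).$$
By Lemma 7, all $A_i$ are $k$-sound and all these $B_i$ are $l$-sound. Put $B_0=\overline S$. It is also $l$-sound, since deleting at most $k$ edges leaves an $l$-edge-connected hypergraph. For $0\le i\le p$ we have $B_{i+1}\subseteq B_i$ and $A_i\cap B_i=\emptyset$.

Let $N_i$ be the set of edges meeting $\{r,w_1,\dots,w_i\}$, so that $N_p=E$. Two observations will be used.

* (i) Every edge of $N_i$ meets $C_k(A_i)$.
* (ii) Every edge outside $N_i$ contains some $w_h$ with $h>i$, and so meets $C_l(B_{i+1})\subseteq C_l(B_i)$.

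For $0\le i\le p$, define
$$L_i=A_i\cup(N_i\setminus B_i),\qquad M_i=A_i\cup(N_i\setminus B_{i+1}).\tag{3}$$
These sets form a chain from $S$ to $\overline T$. They are $k$-sound by (i) and Lemma 6. Their complements are
$$\overline{L_i}=B_i\cup\overline{N_i\cup A_i},\qquad \overline{M_i}=B_{i+1}\cup\overline{N_i\cup A_i},$$
which are $l$-sound by (ii) and Lemma 6. Since $A_i\subseteq L_i$ and $B_i\subseteq\overline{L_i}$, the set $L_i$ serves $w_i$.

We have $M_i\setminus L_i\subseteq N_i$, so this step satisfies (α) by (i). An edge of $L_{i+1}\setminus M_i$ lies neither in $B_{i+1}$ nor in $N_i\setminus B_{i+1}$, so it lies outside $N_i$. As $B_{i+1}\subseteq\overline{L_{i+1}}$, this step satisfies (β) by (ii). ∎

By minimality, $A_i\setminus A_{i-1}$ lies on $k$ paths from $w_i$ to $r$, and $B_i\setminus B_{i+1}$ lies on $l$ such paths, for $1\le i\le p$. These paths take the place of ears.

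**Lemma 9 (insertion).** Let $v\ne r$. If $V\setminus\{r,v\}$ has a schedule in $G$, then so does $V-r$.

*Proof.* Every edge has a vertex other than $v$, so Lemma 8 applies. It suffices to find a set that serves $v$ and fits into the chain of that lemma. Together with $L_1,\dots,L_p$, this set forms the required schedule.

Let $Q$ be the first member of the chain with $\lambda_Q(v)\ge k$. It exists because $\lambda_{\overline T}(v)\ge K-|T|\ge k$. If $Q=S$, then $Q$ serves $v$ and we are done.

Otherwise let $P$ be the predecessor of $Q$. Since $\lambda_P(v)<k$, soundness gives $\deg_P(v)<k$. As $\deg_E(v)\ge K$, we get $\deg_{\overline P}(v)>l$. By soundness of $\overline P$,
$$\lambda_{\overline P}(v)\ge l\quad\text{and}\quad\lambda_Q(v)\ge k.$$
We will find a set between $P$ and $Q$ that serves $v$. Replacing $(P,Q,k,l)$ by $(\overline Q,\overline P,l,k)$ preserves these two inequalities and exchanges (α) with (β). So we may assume (α).

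We may also assume that $Q$ does not serve $v$. Then soundness of $\overline Q$ gives
$$\deg_{\overline Q}(v)=\lambda_{\overline Q}(v)<l.\tag{4}$$

Obtain $F$ from $P$ by adding a maximal set of edges of $Q\setminus P$ at $v$, subject to $\lambda_{\overline F}(v)\ge l$. By (4), some edge at $v$ remains in $Q\setminus F=\overline F\setminus\overline Q$. By maximality, deleting any such edge from $\overline F$ brings the connectivity of $v$ below $l$. Hence $\lambda_{\overline F}(v)=l$, and all these edges are critical for $v$ in $\overline F$. Lemma 5(a) and (4) give
$$l=\lambda_{\overline F}(v)\ge\deg_{\overline Q}(v)+\deg_{Q\setminus F}(v)=\deg_{\overline F}(v).$$
Therefore $\deg_F(v)\ge k$. By (α) and Lemma 6, $F$ is $k$-sound at $v$, so $\lambda_F(v)\ge k$. Thus $F$ serves $v$. ∎

## 4. Splitting off, and the proofs of Theorems 1 and 3

The next lemma is a special case of the hypergraph splitting-off theorem of Bérczi, Chandrasekaran, Király and Kulkarni [BCKK]. We include a short proof, which the algorithm will follow.

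**Lemma 10.** Let $r\in Z\subseteq V-v$, and suppose $\lambda_E(z)\ge K$ for all $z\in Z$. The edges at $v$ can be partitioned into groups, each containing at most one edge at $r$, with the following property. Form $G'=(V-v,E')$ by replacing each group by its union minus $v$, discarding any one-vertex edges. Then $\lambda_{E'}(z)\ge K$ for all $z\in Z$.

*Proof.* Say that $X$ *separates* $Z$ if both $X$ and its complement meet $Z$. Write $d$ for the cut function of the current hypergraph. We must preserve $d(X)\ge K$ for all $X$ separating $Z$. By symmetry of $d$, we need only consider $X\subseteq V-v$. Call such a separating set *tight* if $d(X)=K$.

Take any edge $g$ at $v$. We show that one of two operations is safe:

* *trim* $g$, replacing it by $g-v$;
* *merge* $g$ with an edge $f$ satisfying $f\cap g=\{v\}$, replacing both by $f\cup g$.

Each operation lowers the degree of $v$, and two edges containing $r$ are never merged. Repeating until $v$ is isolated proves the lemma.

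Trimming lowers $d(X)$ only if $g-v\subseteq X$, and then by one. So it is safe unless some tight set contains $g-v$. In that case let $X$ be a maximal such set.

*Some edge $f$ at $v$ misses $X$.* Otherwise every edge at $v$ crosses $X$. Since $g$ does not cross $X+v$, we would have $d(X+v)<K$, although $X+v$ separates $Z$.

*Every tight set $Y$ meeting $g$ is contained in $X$.* The edge $g$ crosses both $X$ and $Y$ but misses $Y\setminus X$. So (2) is strict, and
$$d(X\setminus Y)+d(Y\setminus X)<2K.$$
Hence $X\setminus Y$ and $Y\setminus X$ cannot both meet $Z$. Thus one of $X\cap Z$ and $Y\cap Z$ contains the other, so $X\cap Y$ and $X\cup Y$ both separate $Z$. By (1), $X\cup Y$ is tight. Maximality gives $Y\subseteq X$.

Now $f\cap g=\{v\}$. Merging $f$ and $g$ lowers $d(Y)$ only if both edges meet $Y$, and then by one. No tight set meets both, so the merge is safe. ∎

**Lifting.** Call the edge that replaces a group the *image* of each of its members. An edge not containing $v$ is its own image. Suppose that $F\subseteq E$ contains every edge whose image lies in $F'\subseteq E'$. Then
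$$\lambda_F(w)\ge\lambda_{F'}(w)\qquad\text{for all }w\in V-v.\tag{5}$$
Indeed, if the image of a group crosses $X-v$, then some member of the group crosses $X$, because all members contain $v$.

**Proof of Theorem 1.** Suppose an order exists. By (O1) and (O2), every $v\ne r$ is served by some prefix $F$. Hence $\lambda_E(v)\ge\lambda_F(v)+\lambda_{\overline F}(v)\ge K$.

Conversely, let $G$ be $K$-edge-connected. We show by induction on $|V|$ that $V-r$ has a schedule. This is trivial for $V=\{r\}$.

Otherwise choose $v\ne r$ and apply Lemma 10 with $Z=V-v$. The resulting $G'$ is $K$-edge-connected. Let $S'$ and $T'$ be the sets of undiscarded images of $S$ and $T$. They consist of edges at $r$, and they are disjoint because no group contains two edges at $r$. By induction, $G'$ has a schedule
$$S'\subseteq F'_1\subseteq\dots\subseteq F'_p\subseteq E'\setminus T'$$
for $V\setminus\{r,v\}$.

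Let $F_i$ consist of $S$ and all edges with image in $F'_i$. Then $S\subseteq F_i\subseteq\overline T$, and $\overline{F_i}$ contains all edges with image in $E'\setminus F'_i$. By (5), applied to both sides, the $F_i$ form a schedule for $V\setminus\{r,v\}$ in $G$. Lemma 9 completes the induction.

Finally, apply Lemma 8 with $W=V-r$. Its chain satisfies (O1) and (O2) and runs from $S$ to $\overline T$. ∎

**Proof of Theorem 3.** Let $Z=C_K(E)$. Use Lemma 10 to remove the vertices outside $Z$ one at a time. The remaining hypergraph is $K$-edge-connected, so it has a schedule for $Z-r$, with $S=T=\emptyset$. Lift this chain to $G$ using (5), and choose a linear order of $E$ in which every member of the chain is a prefix. ∎

## 5. The algorithm: proof of Theorem 2

Nagamochi and Ibaraki [NI] showed that a $K$-edge-connected graph has a $K$-edge-connected spanning subgraph with at most $Kn$ edges, computable in time $O(m)$. Add $S\cup T$ to it and call the result $G_0$.

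Let $\delta(v)\ge K$ be the degree of $v$ in $G_0$, and put $q=\sum_v\delta(v)=O(Kn)$. Splitting off never increases a degree. Hence every hypergraph arising in the induction on $G_0$ has size $O(q)$. We store a chain by recording, for each edge, the first member containing it.

A *test* takes two disjoint vertex sets and decides whether a cut of size at most $K$ separates them. If so, it returns the minimum size, and the largest minimum cut containing the first set. A test needs at most $K+1$ augmenting-path searches in the incidence network, where each edge is a node of capacity one. It therefore takes time $O(Kq)$.

**Splitting off $v$.** Here $Z=V-v$. For each operation in Lemma 10, we need the maximal tight set containing $g-v$, if there is one. The proof of that lemma shows that this set is unique and misses some edge at $v$.

While $\deg(v)>K$, one test between $g-v$ and $\{v\}$ finds it. Once $\deg(v)\le K$, we test $g-v$ against every edge $f$ at $v$ that is disjoint from $g-v$. All sets returned are tight, and we take the largest. In total this uses $O(\delta(v)+K^2)=O(K\delta(v))$ tests.

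**Reinserting $v$.** The proof of Lemma 9 uses balance only at $v$. Since Lemma 6 applies to one vertex at a time, the sets $A_i$ and $B_i$ in Lemma 8 need not be minimal for this purpose. It suffices that they satisfy the displayed conditions and are sound at $v$. We construct such $A_i$; the $B_i$ are symmetric.

Put $F_0=S$ and $a_i=\min\{k,\lambda_{F_i}(v)\}$. All the $a_i$ can be computed in time $O(kq)$. To do so, add the edges in order, maintaining a flow from $v$ to $r$ and the set reachable from $v$ in the residual network. The search is restarted only after one of the at most $k$ augmentations.

Start with $A_0=S$. If $a_i=k$, take $A_i=F_i$. If $a_i<k$, we delete from $F_i$ only edges at $v$, so as to obtain
$$A_{i-1}\subseteq A_i,\qquad \deg_{A_i}(v)=\lambda_{A_i}(v)=a_i.$$
There are two cases.

* If $a_i=a_{i-1}$, delete all edges at $v$ outside $A_{i-1}$. No test is needed.
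* If $a_i>a_{i-1}$, go once through the edges of $F_i\setminus A_{i-1}$ at $v$, deleting each one whose removal leaves the connectivity of $v$ unchanged. The survivors are critical, so Lemma 5(a) gives $\deg_{A_i}(v)=a_i$.

In both cases, repeated use of Lemma 5(b) gives $C_k(A_i)=C_k(F_i)$, so $w_i\in C_k(A_i)$. The second case occurs at most $k$ times and uses at most $\delta(v)$ tests each time.

The chain (3) is then computed in time $O(q)$. By soundness, the set $Q$ in Lemma 9 is its first member with at least $k$ edges at $v$. The greedy choice of $F$ takes at most $\delta(v)$ further tests.

Summing over all vertices gives $O(Kq)$ tests. So a schedule for $V-r$ in $G_0$ is found in time $O(K^2q^2)=O(K^4n^2)$.

**The final normal form.** We now need minimal sets $A_i$ and $B_i$, once, in the graph $G_0$. Compute a minimum-cost integral flow of value $k$ from $w_i$ to $r$ in $F_i$. Capacities are one, edges of $A_{i-1}$ cost zero, and other edges cost one. Adding its support to $A_{i-1}$ gives a set $A_i$ of minimum size.

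Each flow takes $k$ shortest-path computations with non-negative integer reduced costs and distances at most $n$. Each of these takes time $O(q)$ using buckets. The $B_i$ are symmetric, so this stage takes time $O(Kqn)$.

Soundness of these sets does not depend on the ambient graph. Applying (3) in $G$, with $B_0=E\setminus S$, gives the required order in a further $O(m)$ time. ∎

## 6. Trees and ear decompositions

An *ear* of a subgraph $D$ is a path meeting $D$ exactly in its ends, or a cycle meeting $D$ in exactly one vertex. It is *long* if it has a vertex outside $D$. Such vertices are its *inner* vertices. We use the following simple fact.

> **(∗)** If a closed trail meets $D$ and contains $w$, then $D$ can be extended to contain $w$ by adding long ears made of edges of the trail.

Indeed, while $w\notin D$, some edge of the trail leaves $V(D)$. This edge lies on a cycle within the trail, and that cycle contains a long ear.

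**Proof of Corollary 4.** Apply Theorem 3 with $(k,l)=(2,K-2)$. This gives an enumeration $w_1,\dots,w_p$ of $W$ and a chain $F_1\subseteq\dots\subseteq F_p$ with $F_i$ serving $w_i$. Start from $D=\{r\}$. For $i=1,\dots,p$, use (∗) to add long ears in $F_i$ until $w_i\in D$.

Along the way we build two trees by the usual numbering method [IR, SS]. Edges of $D$ receive real labels. Each vertex $x\ne r$ of $D$ has a parent edge in the first tree, with label $\mathrm{lo}(x)$, and one in the second tree, with label $\mathrm{hi}(x)>\mathrm{lo}(x)$. Put $\mathrm{lo}(r)=-\infty$ and $\mathrm{hi}(r)=\infty$.

Name the ends $x,y$ of a new ear, possibly equal, so that $\mathrm{lo}(x)\le\mathrm{lo}(y)$. Then $\mathrm{lo}(x)<\mathrm{hi}(y)$. Label the ear increasingly from $x$ to $y$, strictly between these two values. Each inner vertex takes its edge towards $x$ in the first tree and its edge towards $y$ in the second.

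Labels decrease along root paths of the first tree and increase along those of the second. Hence the two paths of $w_i$ are edge-disjoint. They lie in $F_i$, while $\overline{F_i}$ contains $K-2$ further edge-disjoint paths.

For $K=4$, apply the same construction to $\overline{F_p}\subseteq\dots\subseteq\overline{F_1}$ to get two more trees. For $K=3$, grow a single tree along this chain. ∎

For a 4-edge-connected graph, running this construction on $G_0$ gives four edge-independent spanning trees in time $O(m+n^2)$.

Finally, we check that the case $(2,1)$ gives the existence theorem of [SS] in its original form.

**Proposition 11** (Schlipf and Schmidt). Let $rt$ and $ru$ be distinct edges of a 3-edge-connected graph. There is an ear decomposition that starts with a cycle through $rt$ and ends with the edge $ru$, in which:

* every inner vertex of a long ear lies on a later ear (all vertices of the first cycle count as inner);
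* every one-edge ear other than $ru$ has an end on a later ear.

*Proof from Theorem 1.* Subdivide $rt$ by $r'$ and $ru$ by $x$, and add the edge $r'x$. This preserves 3-edge-connectivity [M]. Take a $(2,1)$-edge-order rooted at $r'$, with $S=\{r'r,r't\}$ and $T=\{r'x\}$.

Consider a prefix serving an original vertex. The suffix path of this vertex uses two of the three edges at $x$, so its two prefix paths avoid $x$. Returning to $G$, we obtain an enumeration $w_1,\dots,w_n$ of $V$ and a chain $F_1\subseteq\dots\subseteq F_n\subseteq E-ru$ with two properties:

* $F_i$ contains a closed trail through $w_i$ and $rt$;
* $w_i$ lies in the component of $\overline{F_i}$ containing $ru$.

Start with a cycle $P_0\subseteq F_1$ through $rt$. For $i=1,\dots,n$, use (∗) to add long ears in $F_i$ until $w_i$ is covered. Call the resulting ears $P_0,\dots,P_s$.

Let $R_h$ be the component of $G-E(P_0\cup\dots\cup P_h)$ containing $ru$. An inner vertex of an ear $P_h$ added at stage $i$ is some $w_j$ with $j\ge i$, so it lies in $R_h$. Since $R_0\supseteq R_1\supseteq\cdots$, the graph $R_0$ contains every vertex, and hence every edge outside $P_0$.

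It remains to place the unused edges as one-edge ears. For $h\ge1$, an unused edge in $R_{h-1}$ but not in $R_h$ has neither end in $R_h$. Both ends therefore appear before $P_h$. Place these edges just before $P_h$, in decreasing order of distance from $ru$ in the line graph of $R_{h-1}$. Place the edges of $R_s$ at the end, in decreasing order of distance from $ru$ in the line graph of $R_s$.

Every one-edge ear other than $ru$ now has a later neighbouring edge. All edges of $R_h$ come after $P_h$, so every inner vertex of $P_h$ lies on a later ear. ∎

## References

[ABS] F. Annexstein, K. Berman, R. Swaminathan, *Independent spanning trees with small stretch factors*, DIMACS Technical Report 96-13, 1996.

[BCKK] K. Bérczi, K. Chandrasekaran, T. Király, S. Kulkarni, *Splitting-off in hypergraphs*, arXiv:2307.08555.

[HT] A. Hoyer, R. Thomas, *Four edge-independent spanning trees*, SIAM J. Discrete Math. 32 (2018); arXiv:1705.01199.

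[IR] A. Itai, M. Rodeh, *The multi-tree approach to reliability in distributed networks*, Information and Computation 79 (1988), 43–59.

[KOY] N. Klein, N. Olver, Z. S. Yeoh, *Removing spanning trees better than Nash-Williams*, arXiv:2612.02321.

[M] W. Mader, *A reduction method for edge-connectivity in graphs*, Ann. Discrete Math. 3 (1978), 145–164.

[NI] H. Nagamochi, T. Ibaraki, *A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph*, Algorithmica 7 (1992), 583–596.

[SS] L. Schlipf, J. M. Schmidt, *Edge-orders*, ICALP 2017, LIPIcs 80, 75:1–75:14; arXiv:1607.04431.
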